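\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\PV}{\mathrm{P.V.}}
\numberwithin{equation}{section}

\title[A short proof for the 3D Muskat problem]{A short proof of global wellposedness for the 3D Muskat problem with medium size slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cameron showed that the three dimensional Muskat problem has a global classical solution, with curvature $O(t^{-1})$, if the initial interface has integrably sublinear growth and slope below $5^{-1/2}$. We give a short and self-contained proof. The modulus of continuity of the gradient is obtained from a first order linear ODE, and the dissipation is estimated by adding two consecutive increments. We use neither regularity theory for nonlocal equations nor a local existence theory for the Muskat equation.
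\end{abstract}

\maketitle

\section{Introduction}

The Muskat problem \cite{Mus34} describes two immiscible, incompressible fluids moving under gravity through a porous medium. For equal viscosities and normalized physical constants, Darcy's law gives the system
\[
\partial_t\varrho+\operatorname{div}(\varrho v)=0,\qquad v=-\nabla p-(0,0,\varrho),\qquad \operatorname{div}v=0
\]
in $\R^3$, where the density $\varrho$ takes two values. Suppose that the interface is a graph $x_3=f(t,x)$, that the denser fluid lies underneath, and that the density jump is $4\pi$. Writing $\delta_hf(x)=f(x+h)-f(x)$, the system reduces to
\begin{equation}\label{e:muskat}
\partial_tf=N[f]:=\PV\int_{\R^2}\frac{\delta_hf(x)-\nabla f(x)\cdot h}{\big((\delta_hf(x))^2+|h|^2\big)^{3/2}}\,dh;
\end{equation}
see \cite{CG07,Cam20}. This equation is invariant under $f\mapsto \ell^{-1}f(\ell t,\ell x)$, so the slope $\|\nabla f\|_\infty$ is a critical quantity.

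C\'ordoba and Gancedo \cite{CG07} proved local wellposedness in Sobolev spaces. Large interfaces can turn over in finite time \cite{CCFGL12}, so global results require some restriction on the data. Constantin, C\'ordoba, Gancedo, Rodr\'iguez-Piazza and Strain \cite{CCGRS16} constructed global weak solutions for slope less than $1/3$, and global strong solutions under an explicit bound in a Wiener norm. Gancedo and Lazar \cite{GL22} treated data that are small in the critical Sobolev space.

Global classical solutions for slopes of medium size are due to Cameron, in two dimensions \cite{Cam19} and then in three \cite{Cam20}. He adapted the modulus of continuity method of Kiselev, Nazarov and Volberg \cite{KNV07}. Later, local in time results for large slopes were obtained in \cite{CNX22} and, again by that method, in \cite{XCCHN24}.

Our purpose is to give a simpler proof of the main theorem of \cite{Cam20}. Classical solutions are defined in Definition \ref{d:classical}.

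\begin{theorem}\label{t:main}
Let $f_0\in\dot W^{1,\infty}(\R^2)$ satisfy $\|\nabla f_0\|_\infty<1/\sqrt5$ and, for some $\Omega:[0,\infty)\to[0,\infty)$,
\begin{equation}\label{e:growth}
\sup_x\max_{|h|\le R}|\delta_hf_0(x)|\le\Omega(R),\qquad \int_1^\infty\frac{\Omega(R)}{R^2}\,dR<\infty .
\end{equation}
Then \eqref{e:muskat} has a classical solution
\[
f\in C^{1,1/4}_{loc}\big((0,\infty)\times\R^2\big)\cap L^\infty_{loc}\big((0,\infty);C^{1,1}\big),\qquad \lim_{t\to0+}\|f(t)-f_0\|_\infty=0 .
\]
For all $t>0$ we have $\sup_x\max_{|h|\le R}|\delta_hf(t,x)|\le\Omega(R)$ and
\begin{equation}\label{e:main}
|\nabla f(t,x)-\nabla f(t,y)|\le C(\|\nabla f_0\|_\infty)\,\frac{|x-y|}{t},\qquad x,y\in\R^2 .
\end{equation}
For each $e\in S^1$, the function $\sup_x\partial_ef(t,x)$ is nonincreasing on $[0,\infty)$. The solution is unique: any classical solution with data $f_0$ whose slope is at most $1/\sqrt5$ on some initial time interval equals $f$ for all time.
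\end{theorem}

The statement in \cite{Cam20} displays no condition on the competing solution, but its uniqueness proof uses one. That proof applies a comparison principle which assumes the slope bound. It takes this bound from \cite[Proposition 2.1]{Cam20}, whose proof uses continuity of the slope in time up to $t=0$. Either assumption implies ours. Neither argument covers competitors whose slope exceeds $1/\sqrt5$ at arbitrarily small positive times.

As in \cite{Cam20}, the growth bound, the maximum principle and uniqueness follow from a comparison principle.

\begin{theorem}[Comparison Principle]\label{t:comparison}
Let $f,g$ be classical solutions of \eqref{e:muskat} with $g_0-f_0$ bounded. Suppose that $\|\nabla f(t)\|_\infty\le B<1/\sqrt5$ and $\|\nabla g(t)\|_\infty\le1/\sqrt5$ for $0<t\le T$. Then
\[
\inf(g_0-f_0)\le g(t,x)-f(t,x)\le\sup(g_0-f_0),\qquad 0\le t\le T,\ x\in\R^2 .
\]
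\end{theorem}

\subsection{Proof outline}

The main difficulty is \eqref{e:main}. A directional derivative $u=\partial_ef$ solves a drift-diffusion equation of order one. We show that $u$ has modulus of continuity $\omega(\cdot/\ell(t))$, with $\ell$ growing linearly, by examining two points $x,y$ where this fails the most. This plan is that of \cite{Cam19,Cam20}. It is carried out there with the piecewise defined modulus of \cite{KNV07}, the rearrangement estimate and the integro-differential inequality of that paper, and a further inequality checked in two cases. Three observations make all of these unnecessary. Rescale so that $\ell=1$, and let $r=|x-y|$.

First, in a continuity argument we may assume $\|D^2f\|_\infty\le2$ while proving $\|D^2f\|_\infty\le1$. The coefficients of the equation for $u$ can then be estimated without reference to $\omega$, and no cancellation between $h$ and $-h$ is needed. The error terms add up to at most $C\beta(r)\omega'(r)$, where
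\begin{equation}\label{e:beta}
\beta(r)=\sqrt{\frac r{1+r}}+\log(1+r).
\end{equation}

Second, two consecutive increments of $u$ over the vector $x-y$ add up to one increment over $2(x-y)$. So they cannot both be close to $\omega(r)$. This alone shows that the dissipation is at least a constant times
\[
\frac{2\omega(r)-\omega(2r)}{r}\ \ge\ \frac{\omega(r)}r-\omega'(r).
\]

Third, the inequality required of $\omega$ is now linear and of first order, so we can simply \emph{define} $\omega$ by
\begin{equation}\label{e:ode}
\frac{\omega(r)}r-\omega'(r)=A\beta(r)\,\omega'(r)
\end{equation}
with a large constant $A$. The solution is unbounded because $\int^\infty dr/(r\log r)=\infty$. This is why no further smallness of the slope is needed.

The rest of the proof is elementary. We approximate \eqref{e:muskat} by semilinear heat equations and pass to the limit once. A single continuity estimate for $N$ gives the compactness, the regularity in time and the comparison principle. It replaces the H\"older estimates for nonlocal equations, the Schauder estimates and the continuation criterion used in \cite{Cam20}.

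Several ingredients are borrowed, although we prove what we use. The differentiated equation, the monotonicity Lemma \ref{l:monotone}, the splitting \eqref{e:split} and the penalization in the proof of Theorem \ref{t:comparison} come from \cite{Cam20}. Maximizing $u(x)-u(y)-\omega(|x-y|)$ is the device of Ishii and Lions \cite{IL90}. Time dependent moduli, and moduli fitted to an equation under a divergent integral condition, appear in \cite{Kis11} and \cite{DKSV14}. Our second observation is a discrete relative of the nonlinear lower bounds of Constantin and Vicol \cite{CV12}. A similar regularization, by viscosity and a cutoff in $h$, is used in \cite{CNX22}. The only facts we quote are the Sobolev embedding and the Moser estimate stated in the proof of Proposition \ref{p:max}.

\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{s:max} introduces the approximate equation and solves it globally.
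\item Section \ref{s:estimates} bounds the coefficients and constructs $\omega$.
\item Section \ref{s:inequality} proves the inequality at the two extremal points.
\item Section \ref{s:breakthrough} deduces the curvature bound.
\item Section \ref{s:comparison} proves Theorem \ref{t:comparison} and its consequences.
\item Section \ref{s:time} treats regularity in time.
\item Section \ref{s:existence} passes to the limit and proves Theorem \ref{t:main}.
\end{itemize}

\subsection{Notation}

Gradients and norms refer to the space variable. The \emph{slope} of $g$ is $\|\nabla g\|_\infty$, and $\|D^2g\|_\infty$ is the Lipschitz constant of $\nabla g$. By $g\in C^{1,1}$ we mean that both are finite. For $h\ne0$ we put
\[
s=\frac{\delta_hg(x)}{|h|},\qquad a=\frac{\nabla g(x)\cdot h}{|h|},\qquad\text{so that}\quad |s-a|\le\tfrac12\|D^2g\|_\infty|h| .
\]
Growth at infinity is measured by
\[
\TT[g](x)=\int_{|h|>1}\frac{|\delta_hg(x)|}{|h|^3}\,dh .
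\]
Note that $\TT[g]\le4\pi\|g\|_\infty$, and that $\TT[f_0]$ is bounded under \eqref{e:growth}. Taylor's formula gives
\begin{equation}\label{e:interp}
\|\nabla g\|_\infty^2\le4\|g\|_\infty\|D^2g\|_\infty .
\end{equation}
Throughout, $B\in(0,1/\sqrt5)$ is fixed; in particular $2B<1$. The symbol $\lesssim$ hides only absolute constants.

\section{Maximum Principle for the Slope}\label{s:max}

Let $E$ be either $\R^2$ or an annulus $\{c<|h|<c'\}$ with $0<c<c'<\infty$. We keep the nonlinearity only for $h\in E$, by setting
\[
N_E[g](x)=\PV\int_{\R^2}(s-a)\,j\,\frac{dh}{|h|^2},\qquad
j=\begin{cases}(1+s^2)^{-3/2},&h\in E,\\ 1,&h\notin E.\end{cases}
\]
Thus $N_{\R^2}=N$. Since $a$ is odd in $h$,
\begin{equation}\label{e:absolute}
N_E[g](x)=\int_{|h|\le1}(s-a)\,j\,\frac{dh}{|h|^2}+\int_{|h|>1}\big(sj+a(1-j)\big)\frac{dh}{|h|^2}.
\end{equation}
As $0\le1-j\le|s|$, the two integrands are bounded respectively by
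\begin{equation}\label{e:dominate}
\frac{\|D^2g\|_\infty}{|h|}\qquad\text{and}\qquad(1+\|\nabla g\|_\infty)\frac{|\delta_hg(x)|}{|h|^3}.
\end{equation}
Hence $N_E[g](x)$ is well defined if $g\in C^{1,1}$ and $\TT[g](x)<\infty$.

Let $k$ be the derivative of $(s-a)j$ with respect to $s$. Then $k=1$ for $h\notin E$, and
\begin{equation}\label{e:k}
k=j-\frac{3s(s-a)}{(1+s^2)^{5/2}}=\frac{1-2s^2+3as}{(1+s^2)^{5/2}}\qquad\text{for }h\in E .
\end{equation}
Consequently $k\ge0$ if $|s|,|a|\le1/\sqrt5$, and
\begin{equation}\label{e:lambda}
k\ge\lambda:=\frac{1-5B^2}{(1+B^2)^{5/2}}>0\qquad\text{if }|s|,|a|\le B .
\end{equation}

\begin{lemma}\label{l:monotone}
Let $g_1,g_2\in C^{1,1}$ have slope at most $1/\sqrt5$ and finite $\TT[g_1],\TT[g_2]$. If $g_1-g_2$ attains its maximum at $x$, then $N_E[g_1](x)\le N_E[g_2](x)$.
\end{lemma}

\begin{proof}
At $x$ we have $a_1=a_2$ and $s_1\le s_2$ for every $h$. Since $k\ge0$, the integrands are ordered.
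\end{proof}

For $\epsilon>0$ and an annulus $E$, our approximate equation is
\begin{equation}\label{e:approx}
\partial_tf=\epsilon\Delta f+N_E[f].
\end{equation}

\begin{proposition}\label{p:max}
Let $f_0\in C_c^\infty(\R^2)$ have slope at most $B$. Then \eqref{e:approx} has a solution $f\in C([0,\infty);H^5)\cap C^1([0,\infty);H^3)$ with $f(0)=f_0$, and
\begin{equation}\label{e:increments}
\sup_x\delta_zf(t,x)\le\sup_x\delta_zf_0(x),\qquad t\ge0,\ z\in\R^2 .
\end{equation}
In particular, the slope of $f$ never exceeds $B$.
\end{proposition}

\begin{proof}
Write
\begin{equation}\label{e:semilinear}
N_E[f]=-2\pi(-\Delta)^{1/2}f+\int_E(s-a)(j-1)\frac{dh}{|h|^2}.
\end{equation}
We use the Moser estimate \cite[Chapter 13, \S3]{Tay11}: if $F$ is smooth and $F(0)=0$, then $v\mapsto F(v)$ is Lipschitz on bounded subsets of $H^4(\R^2)$, and $\|F(v)\|_{H^4}\le C(\|v\|_\infty)(1+\|v\|_{H^4})$. For fixed $h$, the functions $s$ and $a$ are linear in $f$, and their $H^4$ and $L^\infty$ norms are at most those of $\nabla f$. Hence $N_E:H^5\to H^4$ is Lipschitz on bounded sets, with
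\[
\|N_E[f]\|_{H^4}\le C(E,\|\nabla f\|_\infty)(1+\|f\|_{H^5}).
\]
The operator $e^{\epsilon t\Delta}:H^4\to H^5$ has norm at most $C_\epsilon(1+t^{-1/2})$. So Picard iteration in Duhamel's formula gives a local solution in the stated class. By Gronwall's inequality it continues as long as its slope stays bounded. By Sobolev embedding, $f$ and its spatial derivatives up to order three are continuous and tend to $0$ as $|x|\to\infty$, locally uniformly in $t$.

Suppose that the slope is at most $1/\sqrt5$ on $[0,T]$, and let $\mu>0$. If the supremum of $\delta_zf-\mu t$ over $[0,T]\times\R^2$ exceeded $\sup\delta_zf_0\ge0$, it would be attained at a point with $t>0$. There $\partial_t\delta_zf\ge\mu$. But at that point $\Delta\delta_zf\le0$, and $\delta_zN_E[f]\le0$ by Lemma \ref{l:monotone}, which contradicts \eqref{e:approx}. Letting $\mu\to0$ proves \eqref{e:increments} on $[0,T]$, so the slope is in fact at most $B$ there. The slope is continuous in time, so it never exceeds $B$ and the solution is global.
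\end{proof}

Differentiating \eqref{e:approx} with the help of \eqref{e:semilinear}, we find that $u=\partial_ef$ satisfies, pointwise,
\begin{equation}\label{e:u}
\partial_tu=\epsilon\Delta u+\LL u,\qquad
\LL u(x):=\PV\int_{\R^2}\big(k(x,h)\,\delta_hu(x)-j(x,h)\,\nabla u(x)\cdot h\big)\frac{dh}{|h|^3},
\end{equation}
where $j$ and $k$ are evaluated on $f(t)$.

\section{Modulus Estimates}\label{s:estimates}

In this section and the next, time plays no role. We fix an annulus $E$ and a function $f\in H^5(\R^2)$ with
\begin{equation}\label{e:normalized}
\|\nabla f\|_\infty\le B,\qquad\|D^2f\|_\infty\le2 .
\end{equation}
We write $\rho=|h|$ and abbreviate $k_x=k(x,h)$, and likewise $j_x,s_x,a_x$.

\subsection{Coefficient bounds}

\begin{lemma}\label{l:coefficients}
For $r=|x-y|$,
\[
|k_x-j_x|\lesssim\frac\rho{1+\rho},\qquad|k_x-k_y|\lesssim\frac r{1+r},\qquad|j_x-j_y|\lesssim\frac r{1+\rho}.
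\]
\end{lemma}

\begin{proof}
For $h\notin E$ the left sides vanish. For $h\in E$, \eqref{e:k} gives $|k_x-j_x|\le3|s_x-a_x|\le3\min\{\rho,1\}$. Next, $k$ is a smooth function of $(s,a)\in[-1,1]^2$, and both $|s_x-s_y|$ and $|a_x-a_y|$ are at most $\min\{2r,1\}$. Finally, $j$ depends on $s$ alone, and
\[
|s_x-s_y|=\frac{|\delta_hf(x)-\delta_hf(y)|}\rho\le\frac r\rho\,\|\delta_h\nabla f\|_\infty\le r\min\{2,1/\rho\}. \qedhere
\]
\end{proof}

\subsection{The modulus}

The function $\beta$ in \eqref{e:beta} is increasing, and $r/(1+r)\le\beta(r)\le2\sqrt r$. For $A\ge1$, define
\[
\omega(r)=r\exp\left(-\int_0^r\frac{A\beta(\sigma)}{1+A\beta(\sigma)}\,\frac{d\sigma}\sigma\right).
\]

\begin{lemma}\label{l:omega}
The function $\omega$ solves \eqref{e:ode}. It is strictly increasing, concave and unbounded, with $\omega(r)\le r$. For $r,\rho>0$,
\begin{equation}\label{e:far}
\omega(r+\rho)-\omega(r)\le2\,\omega'(r)\sqrt{(1+r)\rho}.
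\end{equation}
\end{lemma}

\begin{proof}
Clearly $\omega(r)\le r$. Differentiation gives
\[
\frac{\omega'(r)}{\omega(r)}=\frac1{r(1+A\beta(r))},
\]
which is \eqref{e:ode}. The right side is positive and is not integrable at infinity, so $\omega$ increases to $\infty$. Since $A\beta(r)\ge r/(1+r)$,
\[
\frac d{dr}\log\frac{\sqrt{1+r}\,\omega(r)}r=\frac1{2(1+r)}-\frac1r\cdot\frac{A\beta}{1+A\beta}\le\frac1{2(1+r)}-\frac1{1+2r}<0 .
\]
Dividing $\sqrt{1+r}\,\omega(r)/r$ by the increasing function $1+A\beta$, we see that $\sqrt{1+r}\,\omega'(r)$ decreases. Hence $\omega$ is concave, and $\omega'(r+\sigma)\le\omega'(r)\sqrt{(1+r)/\sigma}$. Integrating over $0<\sigma<\rho$ gives \eqref{e:far}.
\end{proof}

\section{Modulus Inequality}\label{s:inequality}

\begin{proposition}\label{p:inequality}
There is $A\ge1$, depending only on $B$, with the following property. Let $f$ satisfy \eqref{e:normalized}, and let $u=\partial_ef$ with $e\in S^1$. Suppose that
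\[
(x',y')\mapsto u(x')-u(y')-\omega(|x'-y'|)
\]
attains a positive maximum at $(x,y)$. Then $r=|x-y|>0$ and
\[
\LL u(x)-\LL u(y)\le-\beta(r)\,\omega'(r).
\]
\end{proposition}

\begin{proof}
Call the maximum $\eta$, and let $\xi=x-y$. As $\eta>0$, we have $\xi\neq0$. Moving $x$ alone, $y$ alone, or both points by $h$ gives
\begin{gather}
\delta_hu(x)\le\omega(|\xi+h|)-\omega(r),\qquad-\delta_hu(y)\le\omega(|\xi-h|)-\omega(r),\label{e:touch}\\
P(h):=\delta_hu(y)-\delta_hu(x)\ge0.\notag
\end{gather}
In particular $\nabla u(x)=\nabla u(y)=q$, where $q=\omega'(r)\xi/r$. Therefore
\[
\LL u(x)-\LL u(y)=\int_{\R^2}Q(h)\frac{dh}{|h|^3},\qquad Q=k_x\delta_hu(x)-k_y\delta_hu(y)-(j_x-j_y)\,q\cdot h .
\]

\emph{Step 1: the dissipation.} Since $x-\xi=y$, the terms $u(y+h)$ cancel in the sum
\[
P(h)+P(h-\xi)=2\big(u(x)-u(y)\big)-\big(u(x+h)-u(x+h-2\xi)\big).
\]
The first bracket equals $\omega(r)+\eta$, and the second is at most $\omega(2r)+\eta$. By concavity and \eqref{e:ode},
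\[
P(h)+P(h-\xi)\ge2\omega(r)-\omega(2r)\ge\omega(r)-r\omega'(r)=A\,r\beta(r)\omega'(r).
\]
Integrate over $|h|<r$. Both $h$ and $h-\xi$ then lie in the disc of radius $2r$, and $P\ge0$, so
\begin{equation}\label{e:dissipation}
\int_{\R^2}P(h)\frac{dh}{|h|^3}\ge\frac1{(2r)^3}\cdot\frac{\pi r^2}2\cdot A\,r\beta(r)\omega'(r)=\frac{\pi A}{16}\,\beta(r)\omega'(r).
\end{equation}

\emph{Step 2: the errors.} If $X,Y,m$ are numbers with $Y-X=P(h)$, $X\le m$ and $-Y\le m$, then \eqref{e:lambda} gives
\begin{equation}\label{e:split}
\begin{split}
k_xX-k_yY&=-\min\{k_x,k_y\}P+(k_x-k_y)_+X-(k_y-k_x)_+Y\\
&\le-\lambda P+|k_x-k_y|\,m .
\end{split}
\end{equation}

For $\rho\le r$, take $X=\delta_hu(x)-q\cdot h$ and $Y=\delta_hu(y)-q\cdot h$, so that
\[
Q=k_xX-k_yY+\big((k_x-j_x)-(k_y-j_y)\big)\,q\cdot h .
\]
From $2r|\xi\pm h|\le r^2+|\xi\pm h|^2$ and concavity,
\[
\omega(|\xi\pm h|)-\omega(r)\le\omega'(r)\big(|\xi\pm h|-r\big)\le\pm q\cdot h+\omega'(r)\frac{\rho^2}{2r}.
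\]
By \eqref{e:touch} we may thus take $m=\omega'(r)\rho^2/(2r)$. Lemma \ref{l:coefficients} now yields
\[
Q+\lambda P\lesssim\omega'(r)\left(\frac{\rho^2}{1+r}+\frac{\rho^2}{1+\rho}\right)\lesssim\omega'(r)\,\frac{\rho^2}{1+\rho}.
\]

For $\rho>r$, take $X=\delta_hu(x)$ and $Y=\delta_hu(y)$. By \eqref{e:touch} and \eqref{e:far} we may take $m=2\omega'(r)\sqrt{(1+r)\rho}$. Lemma \ref{l:coefficients} yields
\[
Q+\lambda P\lesssim\omega'(r)\left(r\sqrt{\frac\rho{1+r}}+\frac{r\rho}{1+\rho}\right)\lesssim\omega'(r)\,r\sqrt{\frac\rho{1+r}},
\]
where we used $\rho/(1+\rho)\le\sqrt{\rho/(1+\rho)}\le\sqrt{\rho/(1+r)}$.

Integrating the two bounds in polar coordinates, we obtain
\[
\int_{\R^2}(Q+\lambda P)\frac{dh}{|h|^3}\lesssim\omega'(r)\left(\int_0^r\frac{d\rho}{1+\rho}+\frac r{\sqrt{1+r}}\int_r^\infty\frac{d\rho}{\rho^{3/2}}\right)\le2\beta(r)\omega'(r).
\]
Together with \eqref{e:dissipation}, this gives
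\[
\LL u(x)-\LL u(y)\le\Big(C_0-\frac{\pi\lambda A}{16}\Big)\beta(r)\omega'(r)
\]
with an absolute constant $C_0$. Choose $A=16(C_0+1)/(\pi\lambda)$.
\end{proof}

\section{Breakthrough Argument}\label{s:breakthrough}

Fix $A$ as in Proposition \ref{p:inequality}. Since $\omega$ is unbounded, we can define
\[
r_*=\omega^{-1}(1)\ge1,\qquad\kappa=\frac1{1+r_*}.
\]
These numbers depend only on $B$.

\begin{proposition}\label{p:curvature}
Let $f$ be the solution from Proposition \ref{p:max}, and let $\ell_0>0$ satisfy $r_*\ell_0\|D^2f_0\|_\infty\le1$. Then, whatever $\epsilon$ and $E$ are,
\[
\|D^2f(t)\|_\infty\le\frac1{\ell_0+\kappa t},\qquad t\ge0 .
\]
\end{proposition}

\begin{proof}
Let $\ell(t)=\ell_0+\kappa t$. The function $\ell(t)\|D^2f(t)\|_\infty$ is continuous and is at most $1$ at $t=0$. So it is enough to show that if it is at most $2$ on an interval $[0,T]$, then it is at most $1$ there. Fix $e\in S^1$, let $u=\partial_ef$, and put
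\[
\Psi(t,x,y)=u(t,x)-u(t,y)-\omega\left(\frac{|x-y|}{\ell(t)}\right),\qquad0\le t\le T .
\]
Since $\omega(r)\le r$ and $e$ is arbitrary, it suffices to prove $\Psi\le0$.

By concavity $\omega(r)\ge\min\{r/r_*,1\}$. Since $|u|\le B<1/2$, the choice of $\ell_0$ gives $\Psi\le0$ at $t=0$. Also $|x-y|<r_*\ell(t)$ wherever $\Psi>0$, and $u$ tends to $0$ at spatial infinity uniformly on $[0,T]$. Hence, if $\sup\Psi>0$, the supremum is attained at a point $(t,x,y)$ with $t>0$ and $r:=|x-y|/\ell\in(0,r_*)$, where $\ell=\ell(t)$.

At this point $\partial_t\Psi\ge0$. Moreover $\Delta u(t,x)\le\Delta u(t,y)$, because $h\mapsto\Psi(t,x+h,y+h)$ is maximal at $h=0$. The function $\ell^{-1}f(t,\ell\,\cdot)$ satisfies \eqref{e:normalized}. Applying Proposition \ref{p:inequality} to it, with the annulus $\ell^{-1}E$, and scaling back gives
\[
\LL u(t,x)-\LL u(t,y)\le-\ell^{-1}\beta(r)\omega'(r).
\]
By \eqref{e:u} we conclude that
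\[
0\le\partial_t\Psi\le\frac{\omega'(r)}\ell\big(\kappa r-\beta(r)\big).
\]
This is impossible, since $\beta(r)\ge r/(1+r)>\kappa r$.
\end{proof}

\section{Comparison Principle and Uniqueness}\label{s:comparison}

\begin{definition}\label{d:classical}
Let $g_0$ be Lipschitz with $\TT[g_0]$ bounded. A \emph{classical solution} with data $g_0$ is a function $g\in C^1((0,\infty)\times\R^2)$, extended by $g(0)=g_0$, such that
\begin{enumerate}
\item $t\mapsto g(t)-g_0$ is continuous from $[0,\infty)$ to $L^\infty(\R^2)$;
\item $\|\nabla g(t)\|_\infty$ and $\|D^2g(t)\|_\infty$ are locally bounded on $(0,\infty)$;
\item equation \eqref{e:muskat} holds at every point of $(0,\infty)\times\R^2$.
\end{enumerate}
\end{definition}

By (1), $\TT[g(t)]$ is bounded on bounded time intervals. The remark at the end of this section shows that the definition includes the solutions considered in \cite[Theorem 1.1]{Cam20}. We need one estimate for the operator.

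\begin{lemma}\label{l:continuity}
Let $g_1,g_2$ satisfy $\|\nabla g_i\|_\infty\le L$, $\|D^2g_i\|_\infty\le M$ and $\TT[g_i]<\infty$, and let $w=g_1-g_2$. Then, pointwise and uniformly in $E$,
\begin{equation}\label{e:continuity}
\big|N_E[g_1]-N_E[g_2]\big|\le C(L)\Big(\sqrt{M\|\nabla w\|_\infty}+\|\nabla w\|_\infty\TT[g_1]+\TT[w]\Big).
\end{equation}
In particular, taking $g_2=0$,
\begin{equation}\label{e:size}
\big|N_E[g_1]\big|\le C(L)\big(\sqrt M+\TT[g_1]\big).
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{e:absolute}. For $|h|\le1$, the two values of $(s-a)j$ differ by at most
\[
\min\{M|h|,\,C\|\nabla w\|_\infty\}\le C\sqrt{M\|\nabla w\|_\infty|h|},
\]
and $|h|^{-3/2}$ is integrable on the unit disc. For $|h|>1$, change first $a$ and then $s$. The two values of $sj+a(1-j)$ differ by at most
\[
|a_1-a_2|\,|s_1|+C|s_1-s_2|\le\frac{\|\nabla w\|_\infty|\delta_hg_1|+C|\delta_hw|}{|h|}.
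\]
Integrating against $|h|^{-2}dh$ gives \eqref{e:continuity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:comparison}]
The equation is invariant under $f\mapsto-f$, so it suffices to prove the upper bound. Let $\phi(x)=(1+|x|^2)^{1/4}$. Then $\phi\in C^{1,1}$ and $|\delta_h\phi|\le|h|^{1/2}$, so $\TT[\phi]$ is bounded. Fix $\mu>0$ and $0<\tau<T$. For all sufficiently small $\eta>0$, the slope of $f+\eta\phi$ is at most $1/\sqrt5$ and, by \eqref{e:continuity},
\[
N[f+\eta\phi]-N[f]<\mu\qquad\text{on }[\tau,T]\times\R^2 .
\]
Since $g-f$ is bounded on this set, $g-f-\eta\phi-\mu t$ attains its maximum there. At a maximum point with $t>\tau$, Lemma \ref{l:monotone} would give
\[
\mu\le\partial_t(g-f)=N[g]-N[f]\le N[f+\eta\phi]-N[f]<\mu .
\]
So the maximum occurs at $t=\tau$, and $g-f-\eta\phi-\mu t\le\sup_x(g-f)(\tau,x)$ on $[\tau,T]\times\R^2$. Let $\eta\to0$, then $\mu\to0$, then $\tau\to0$.
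\end{proof}

\begin{corollary}\label{c:consequences}
Let $f$ be a classical solution whose slope is at most $B$ for all time. Then $\sup_x\delta_zf(t,x)$ and $\sup_x\partial_ef(t,x)$ are nonincreasing in $t\ge0$, for all $z\in\R^2$ and $e\in S^1$. If $g$ is a classical solution with the same data and with slope at most $1/\sqrt5$ on an initial time interval, then $g=f$.
\end{corollary}

\begin{proof}
Comparing $f$ with $f(t,\cdot+z)$, from any starting time, shows that $\sup_x\delta_zf$ is nonincreasing. The same then holds for $\sup_x\partial_ef=\sup_{\sigma>0}\sigma^{-1}\sup_x\delta_{\sigma e}f$.

Let $t_*$ be the supremum of the times up to which $g=f$. By Theorem \ref{t:comparison}, $t_*>0$. Suppose that $t_*<\infty$. The slope of $g$ is at most $B$ on $[0,t_*]$, and it is continuous on $(0,\infty)$ by \eqref{e:interp} and Definition \ref{d:classical}. So it stays below $1/\sqrt5$ a little longer, and Theorem \ref{t:comparison} contradicts the choice of $t_*$.
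\end{proof}

\begin{remark}
In place of (1), the solutions in \cite[Theorem 1.1 and Definition 7.1]{Cam20} satisfy $\|g(t)-g_0\|_\infty\to0$ as $t\to0$, together with a growth condition which makes $\TT[g(t)](0)$ locally bounded in $t>0$. Given (2) and (3), this implies (1), as we now check.

Work on $[t_1,T]$, with $t_1>0$ so small that $g(t_1)-g_0$ is bounded. By \eqref{e:size}, $|\partial_tg|\le C(1+\TT[g])$. Since $|\delta_hg(x)-\delta_hg(0)|\le C\min\{|h|,|x|\}$, we have $\TT[g](x)\le C\log(2+|x|)$. Hence $w=|g-g_0|$ is at most $C\log(2+|x|)$, and
\[
w(t)\le C+C\int_{t_1}^tSw(\tau)\,d\tau,\qquad Sw(x):=\int_{|h|>1}\frac{w(x)+w(x+h)}{|h|^3}\,dh .
\]
The positive operator $S$ maps each of the functions $1$ and $\log(2+|x|)$ below a constant multiple of itself. Iterating the inequality therefore gives $w\le C\exp(CT)$. So $\partial_tg$ is bounded on $[t_1,T]\times\R^2$, and (1) follows.
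\end{remark}

\section{Regularity over time}\label{s:time}

\begin{lemma}\label{l:time}
Suppose that $\|\nabla f(t)\|_\infty$, $t\|D^2f(t)\|_\infty$ and $\|\TT[f(t)]\|_\infty$ are bounded for $t>0$, that $f_0$ is as in Theorem \ref{t:main}, and that
\begin{equation}\label{e:integral}
f(t,x)=f_0(x)+\int_0^tN[f(\tau)](x)\,d\tau .
\end{equation}
Then $f$ is a classical solution with data $f_0$, and $f\in C^{1,1/4}_{loc}((0,\infty)\times\R^2)$.
\end{lemma}

\begin{proof}
By \eqref{e:size}, $|N[f(t)]|\le C(1+t^{-1/2})$. This gives condition (1) of Definition \ref{d:classical}. It also shows that $f$ is Lipschitz on $I\times\R^2$ for every compact interval $I\subset(0,\infty)$.

Take $t,t'\in I$ and $z\in\R^2$ with $\sigma:=|t-t'|+|z|\le1$, and let $w=f(t,\cdot)-f(t',\cdot+z)$. Then $\|w\|_\infty\le C\sigma$, so $\|\nabla w\|_\infty\le C\sigma^{1/2}$ by \eqref{e:interp}. Now \eqref{e:continuity} gives
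\[
\big|N[f(t)](x)-N[f(t')](x+z)\big|\le C\sigma^{1/4}.
\]
Thus $\nabla f$ and $N[f]$ are H\"older continuous with exponent $1/4$ on $I\times\R^2$, and $\partial_tf=N[f]$ by \eqref{e:integral}.
\end{proof}

\section{Existence of solutions for all time}\label{s:existence}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $B=\frac12(\|\nabla f_0\|_\infty+1/\sqrt5)$. We first approximate the data. Let
\[
\Omega_1(R)=\max\Big\{\sup_{|h|\le R}\|\delta_hf_0\|_\infty,\ B\log(1+R)\Big\}.
\]
This function is nondecreasing, subadditive and unbounded. Moreover $\Omega_1(R)\le BR$ and $\int_1^\infty\Omega_1(R)R^{-2}dR<\infty$. Hence $\psi_n(x)=(n-\Omega_1(|x|))_+$ has compact support and satisfies $|\delta_h\psi_n|\le\Omega_1(|h|)$. The function $\max\{-\psi_n,\min\{f_0,\psi_n\}\}$ has the same two properties, and it equals $f_0$ on any given disc once $n$ is large. Mollifying it at scale $1/n$, we get $f_0^n\in C_c^\infty$ with
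\[
|\delta_hf_0^n|\le\Omega_1(|h|)\le B|h|,\qquad f_0^n\to f_0\ \text{ locally uniformly}.
\]

Choose $\ell_n>0$ with $r_*\ell_n\|D^2f_0^n\|_\infty\le1$. For $n\ge2$, let $f^n$ solve \eqref{e:approx} with data $f_0^n$, viscosity $\epsilon_n=\ell_n/n$ and annulus $E_n=\{1/n<|h|<n\}$. Propositions \ref{p:max} and \ref{p:curvature} give
\begin{equation}\label{e:uniform}
|\delta_hf^n(t,x)|\le\Omega_1(|h|),\qquad\|D^2f^n(t)\|_\infty\le\frac1{\ell_n+\kappa t}\le\frac1{\kappa t}.
\end{equation}
Using also \eqref{e:size}, we obtain
\begin{equation}\label{e:rhs}
|\epsilon_n\Delta f^n|\le\frac2n,\qquad\big|N_{E_n}[f^n(t)]\big|\le C(1+t^{-1/2}),
\end{equation}
with $C$ independent of $n$. So the $f^n$ are equicontinuous on $[0,\infty)\times\R^2$, and a subsequence converges locally uniformly to a function $f$.

The limit satisfies $|\delta_hf|\le\Omega_1(|h|)$ and $\|D^2f(t)\|_\infty\le1/(\kappa t)$. The second bound is \eqref{e:main}, because $\kappa$ depends only on $B$. By \eqref{e:uniform}, $\nabla f^n(t)\to\nabla f(t)$ locally uniformly for each $t>0$. Dominated convergence in \eqref{e:absolute}, justified by \eqref{e:dominate} and \eqref{e:uniform}, then shows that $N_{E_n}[f^n]\to N[f]$ pointwise for $t>0$. By \eqref{e:rhs} we may pass to the limit in the time integral of \eqref{e:approx}, and we get \eqref{e:integral}.

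By Lemma \ref{l:time}, $f$ is a classical solution with the stated regularity. Its slope is at most $B$. Corollary \ref{c:consequences} now gives uniqueness, the maximum principle for directional derivatives, and $\|\delta_hf(t)\|_\infty\le\|\delta_hf_0\|_\infty\le\Omega(R)$ for $|h|\le R$.
\end{proof}

\end{document}
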